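# A closed formula for the maximal relative packing of the Clifford torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky proved that every ball of radius $r<\sqrt{2/3}$ embeds symplectically in $\mathbb{CP}^2$ so that it meets the Clifford torus exactly in its real part. We give a short, self-contained proof by writing down one map and checking it. The map is defined on the open ball of the critical radius $\sqrt{2/3}$ itself, and the same formula works in every dimension.

## 1. Introduction

Let
$$B^{2n}(r)=\{(q,p)\in\mathbb R^n\times\mathbb R^n:\ |q|^2+|p|^2<r^2\},$$
with the symplectic form $\sum dq_k\wedge dp_k$. (For the opposite sign convention, replace $p$ by $-p$.)

Write $\mathbb{CP}^n=S^{2n+1}/S^1$. Let $\omega_{\rm FS}$ be the form whose pullback to the unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$ is the restriction of the standard symplectic form, so that a projective line has area $\pi$. The Clifford torus is
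$$\mathbb T^n=\{[z_0:\dots:z_n]:\ |z_0|=\dots=|z_n|\}.$$
A *relative packing* of radius $r$ is a symplectic embedding $\Phi:B^{2n}(r)\to\mathbb{CP}^n$ with $\Phi^{-1}(\mathbb T^n)=\{p=0\}$.

**Theorem.** *For every $n\ge1$ there is a relative packing of radius $\sqrt{2/(n+1)}$. It is given by formula (2) below.*

Taking $n=2$ and restricting to smaller balls gives Buhovsky's theorem [Bu, Theorem 1.1].

### Previous results

Biran and Cornea [BC1, BC2] proved that every relative packing has $r\le\sqrt{2/(n+1)}$. The radius in the theorem is therefore optimal. We do not use their bound in the proof.

Buhovsky [Bu] constructed relative packings for $n=2$ and all $r<\sqrt{2/3}$. He remarked that the construction extends to $r<\sqrt{2/(n+1)}$ in higher dimensions. His is the only earlier proof I know.

In action-angle coordinates, his embedding is a product $\sigma\times\sigma$ of area-preserving maps of a disc. The map $\sigma$ must send each concentric subdisc below a prescribed height, up to an error $\varepsilon$ that depends on $r$. It must also send the real diameter, and no other point, to a prescribed line. The argument is short once $\sigma$ is available. The map $\sigma$ is described by a figure, and its existence is taken from Schlenk's lemma on area-preserving maps that match two families of nested loops [Sch, Lemma 3.1.5].

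### What is new

1. **A simpler proof.** It needs no existence lemma for area-preserving maps, no family of curves and no error parameter. It uses the derivative of a radial map, the area of a quarter disc, and two elementary inequalities for vectors whose coordinates sum to zero. Everything is proved in Section 2.
2. **The critical radius.** One explicit map handles all radii, including the endpoint, which [Bu] does not cover. Section 3 shows that the product construction cannot reach the endpoint.

### The idea and its sources

In action-angle coordinates, a dense open subset of $\mathbb{CP}^2$ is the product of a torus and a triangle. We use the Euclidean structure that treats the three homogeneous coordinates equally. The triangle is then equilateral, and the torus has a regular hexagon as a fundamental domain. The product of the two inscribed discs is exactly large enough to hold the critical ball.

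The radial map (1), which puts a ball into a product of two discs, is due to Broćić [Br, Lemma 3.7], and we reprove what we need about it. Benedetti, Bimmermann and Zehmisch [BBZ, §2.2] place such products in cotangent bundles of flat tori using the shortest lattice vector. Membrez and Opshtein [MO, §5] fit a flat codisc bundle around the Clifford torus using the moment simplex.

With the usual square metric on the torus, combining these ideas gives only $r^2=2/(\sqrt n\,(n+1))$. The observation of this note is that the symmetric metric gives the sharp value.

## 2. The proof

Put
$$a=\frac1{n+1},\qquad \kappa=\sqrt{\frac n{n+1}},\qquad R=\sqrt{2a}.$$
Identify $\mathbb R^n$, by a linear isometry, with the hyperplane
$$V=\{x\in\mathbb R^{n+1}:\ x_0+\dots+x_n=0\}.$$
Every $x\in V$ has the following two properties.

**(A)** *$|x_j|\le\kappa|x|$ for each $j$.*

Indeed, $x_j$ is the inner product of $x$ with $e_j-(a,\dots,a)$, and this vector has length $\kappa$.

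**(B)** *If $x\ne0$ and all differences $x_j-x_k$ lie in $\pi\mathbb Z$, then $|x|\ge\pi\kappa$.*

Indeed, the number $m$ of coordinates equal to $x_0$ satisfies $1\le m\le n$. So at least $m(n+1-m)\ge n$ pairs of coordinates differ, and
$$(n+1)|x|^2=\sum_{j<k}(x_j-x_k)^2\ge n\pi^2 .$$

### The formula

Let
$$h(s)=\frac\kappa a\sqrt{R^2-s^2},\qquad F(q)=q\int_0^1h(t|q|)\,dt\qquad(q\in V,\ |q|<R).$$
For $(q,p)\in B^{2n}(R)\subset V\times V$, define $Q,P\in V$ by
$$Q=F(q),\qquad P=DF(q)^{-1}p,\tag{1}$$
and set
$$\boxed{\ \Phi(q,p)=\Big[\sqrt{a+P_0}\;e^{-2iQ_0}:\ \cdots\ :\sqrt{a+P_n}\;e^{-2iQ_n}\Big].\ }\tag{2}$$
For $\mathbb{CP}^2$, one has $a=1/3$ and $h(s)=\sqrt{4-6s^2}$.

### Verification

**The radial map.** The map $F$ is smooth, because $h(t|q|)$ is a smooth function of $t$ and $|q|^2$. It preserves directions, and it sends vectors of length $s$ to vectors of length $f(s)=\int_0^sh$. Since $f$ is strictly increasing, $F$ is injective.

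At a point with $|q|=s>0$, the derivative $DF(q)$ is multiplication by $h(s)$ along $q$ and by $f(s)/s$ on $q^\perp$. Since $h$ is decreasing, $f(s)/s\ge h(s)$. Also $DF(0)=h(0)\,\mathrm{Id}$. Thus $DF(q)$ is always symmetric, with all eigenvalues at least $h(|q|)>0$. Hence $P$ is well defined and smooth, and
$$|Q|<f(R)=\frac\kappa a\cdot\frac{\pi R^2}4=\frac{\pi\kappa}2,\qquad\quad |P|\le\frac{|p|}{h(|q|)}<\frac a\kappa .\tag{3}$$
The last inequality is just $|p|<\sqrt{R^2-|q|^2}$.

**$\Phi$ is well defined.** By (A) and (3), $|P_j|<a$. So the functions $z_j=\sqrt{a+P_j}\,e^{-2iQ_j}$ are smooth and nowhere zero. Since $\sum P_j=0$, we have $\sum|z_j|^2=1$.

**$\Phi$ is symplectic.** Where all $z_j\neq0$, the standard form of $\mathbb C^{n+1}$ has the primitive $\frac12\sum|z_j|^2\,d\arg z_j$. Using $\sum Q_j=0$ and the symmetry of $DF$, we find that this primitive pulls back to
$$-\sum_j(a+P_j)\,dQ_j=-\langle P,dQ\rangle=-\langle DF^{-1}p,\ DF\,dq\rangle=-\langle p,dq\rangle .$$
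Applying $d$ shows that $\Phi^*\omega_{\rm FS}$ is the standard form of the ball. In particular, $\Phi$ is a local diffeomorphism.

**$\Phi$ is injective.** Suppose $\Phi(q,p)=\Phi(q',p')$. Then the unit vectors $z$ and $z'$ differ by a common phase. So $P=P'$, and all differences of the coordinates of $Q-Q'$ lie in $\pi\mathbb Z$. By (3), $|Q-Q'|<\pi\kappa$, so (B) gives $Q=Q'$. By (1), $q=q'$ and then $p=p'$. An injective local diffeomorphism is an embedding.

**$\Phi$ is relative.** The point $\Phi(q,p)$ lies in $\mathbb T^n$ if and only if all $P_j$ are equal. Since their sum is zero, this means $P=0$, which by (1) means $p=0$. $\qquad\blacksquare$

## 3. Why the product construction misses the endpoint

This section is not needed for the theorem. It shows that the loss of $\varepsilon$ in [Bu] cannot be removed by a better choice of $\sigma$.

At radius $R=\sqrt{2/3}$, that construction would require a smooth area-preserving embedding
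$$\sigma=\left(\theta,\ \tfrac13+g\right):B^2(R)\to(0,\pi)\times\mathbb R$$
such that $g$ vanishes exactly on the real diameter and
$$g(z)+g(w)<\tfrac13\qquad\text{whenever }|z|^2+|w|^2<\tfrac23 .\tag{4}$$
Condition (4) says that the two action coordinates of $\sigma\times\sigma$ have sum less than $1$.

**Proposition.** *No such $\sigma$ exists.*

*Proof.* Put $M(s)=\max_{|z|\le s}g(z)$ for $0<s<R$. Since $\sigma$ is a local diffeomorphism, $dg(0)\ne0$. So there is $c>0$ with $M(s)\ge cs$ for all small $s$.

The function $g$ takes positive values and vanishes only on the real diameter, so it is positive on one of the two open half-discs. The part of that half-disc with $|z|\le t$ has area $\pi t^2/2$. It is mapped into a rectangle of width $\pi$ and height $M(t)$. Hence $M(t)\ge t^2/2$.

By (4), $M(s)+M(t)<1/3$ whenever $s^2+t^2<2/3$. Letting $t^2$ increase to $2/3-s^2$ gives $M(s)\le s^2/2$. For small $s$ this contradicts $M(s)\ge cs$. $\qquad\blacksquare$

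## References

[BBZ] G. Benedetti, J. Bimmermann and K. Zehmisch, *Symplectic capacities of disc cotangent bundles of flat tori*, arXiv:2311.07351.

[BC1] P. Biran and O. Cornea, *Quantum structures for Lagrangian submanifolds*, arXiv:0708.4221.

[BC2] P. Biran and O. Cornea, *Rigidity and uniruling for Lagrangian submanifolds*, Geom. Topol. **13** (2009), 2881–2989; arXiv:0808.2440.

[Br] F. Broćić, *Riemannian distance and symplectic embeddings in cotangent bundle*, arXiv:2303.12752.

[Bu] L. Buhovsky, *A maximal relative symplectic packing construction*, J. Symplectic Geom. **8** (2010), no. 1, 67–72; arXiv:0803.2774.

[MO] C. Membrez and E. Opshtein, *$C^0$-rigidity of Lagrangian submanifolds and punctured holomorphic discs in the cotangent bundle*, Compos. Math. **157** (2021); arXiv:1712.06404.

[Sch] F. Schlenk, *Embedding Problems in Symplectic Geometry*, de Gruyter Expositions in Mathematics **40**, Walter de Gruyter, Berlin, 2005.
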